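\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cf}{\operatorname{cf}}

\title{An elementary description of limit models in classes of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the following theorem of Mazari-Armida.
\begin{theorem*} Let $G$ be a $(\lambda,\alpha)$-limit model.
\begin{enumerate}
\item For abelian groups ordered by inclusion,
$G\cong(\oplus_\lambda\Q)\oplus\bigoplus_{p}(\oplus_\lambda\Z(p^\infty))$.
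\item For torsion-free abelian groups ordered by purity:
\begin{itemize}
\item $G\cong(\oplus_\lambda\Q)\oplus\prod_{p}\overline{(\oplus_\lambda\Z_{(p)})}$ when $\cf(\alpha)>\omega$.
\item $G$ fails to be algebraically compact when $\cf(\alpha)=\omega$.
\end{itemize}
\end{enumerate}
\end{theorem*}
Both halves of (2) come from deciding when $G$ maps onto its $\Z$-adic completion. We use no stability theory, no compactness theorem and no structure theory of algebraically compact groups.
\end{abstract}

\maketitle

{\let\thefootnote\relax\footnotetext{AMS 2020 Subject Classification: Primary 03C48. Secondary: 20K20, 03C45.}}

\tableofcontents

\section{Introduction}

Abstract elementary classes (AECs), due to Shelah \cite{sh88}, are a setting for model theory in which a class of structures comes with a chosen notion of strong substructure. There the role of saturated models is often played by the \emph{limit models} of Kolman and Shelah \cite{kosh}. These are unions of chains in which each model is universal over its predecessor (Definition \ref{limit}). Whether a limit model depends on the length of its chain is closely tied to superstability \cite{grva}.

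Mazari-Armida \cite[3.7, 4.26]{maz} described the limit models of two classes: the class $\K^{ab}$ of abelian groups, ordered by the subgroup relation, and the class $\K^{tf}$ of torsion-free abelian groups, ordered by the pure subgroup relation. In the first class the length of the chain plays no role.

\medskip
\textbf{Theorem \ref{abelian}.}
\textit{Every $(\lambda,\alpha)$-limit model of $\K^{ab}$ is isomorphic to
\[(\oplus_\lambda\Q)\oplus\bigoplus_{p\text{ prime}}(\oplus_\lambda\Z(p^\infty)).\]}

In the second class it does.

\medskip
\textbf{Theorem \ref{tf}.}
\textit{Let $G$ be a $(\lambda,\alpha)$-limit model of $\K^{tf}$.
\begin{enumerate}
\item If $\cf(\alpha)>\omega$, then $G\cong(\oplus_\lambda\Q)\oplus\prod_{p\text{ prime}}\overline{(\oplus_\lambda\Z_{(p)})}$.
\item If $\cf(\alpha)=\omega$, then $G$ is not algebraically compact.
\end{enumerate}
Moreover, uniqueness of limit models fails for $\K^{tf}$ in every infinite cardinal.}
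\medskip

The difficulty lies in Theorem \ref{tf}. In \cite{maz}, part (1) is derived from the compactness theorem and the classification of algebraically compact groups \cite{ef}. Part (2) is first proved for $\lambda\geq\beth_{(2^{\aleph_0})^++\omega}$, using tameness, superstability theory and the stability spectrum found in \cite{bet}, and is then reflected to smaller cardinals. An observation of Vasey \cite[4.23]{maz} replaces the reflection by another result of stability theory.

The shortest earlier route that we know goes through the work of Kucera and Mazari-Armida \cite[4.5, 4.9]{kuma}. One constructs a $(\lambda,\omega_1)$-limit model $N$ and shows that it is pure-injective. One deduces that $\oplus_\omega N$ is a $(\lambda,\omega)$-limit model, and identifies it with $G$ by a back-and-forth argument. Part (2) then follows because pure-injectivity of $\oplus_\omega N$ would force the descending chain condition on the $pp$-definable subgroups of $N$ \cite[2.11]{prest}. This method is developed further in \cite{mflat} and \cite{mtor}. It gives more information than part (2), but it passes through a second limit model and still needs the classification for part (1).

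Our proof works directly with the given chain and asks one question: does every $\Z$-adic Cauchy sequence in $G$ have a limit? If $\cf(\alpha)>\omega$, the sequence lies in one member of the chain, and a limit can be adjoined by an explicit formula. If $\cf(\alpha)=\omega$, the chain supplies a series $\sum n!\,e_n$ with no limit. The first answer gives (1), because the completion of a torsion-free group can be computed in a few lines. The second gives (2). The only results we quote are the two textbook properties of divisible groups in Fact \ref{div}.

The group-theoretic ingredients are classical. Lemma \ref{completion} is the standard computation of a completion (see \cite[\S 6]{fuchs}), and adjoining a limit by generators and relations is a familiar construction. Completions were used to build universal torsion-free groups by Shelah \cite{sh820}. The series in Lemma \ref{short} is modeled on the usual proof of the chain condition mentioned above (see \cite[2.11]{prest} and \cite[\S 3]{mtor}), and a related argument for modules with embeddings, along a specially built chain, appears in \cite[\S 3.1]{mpar}. What we add is that these devices apply to an arbitrary chain witnessing that $G$ is a limit model, and that nothing else is needed. The proof of Theorem \ref{abelian} in \cite{maz} is already short, and ours is essentially the same.

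Section 2 fixes the definitions and records one consequence of universality. Section 3 treats $\K^{ab}$ and Section 4 treats $\K^{tf}$.

\section{Preliminaries}

No knowledge of AECs is assumed. Our reference for abelian groups is \cite{fuchs}.

\subsection{Basic notions}
All groups are abelian, $\lambda$ is an infinite cardinal and $p$ ranges over the primes. A subgroup $A$ of $B$ is \emph{pure}, written $A\le_p B$, if $nB\cap A=nA$ for all $n\geq1$. Purity is transitive, direct summands are pure, and a subgroup that is pure in each member of a chain is pure in its union. If $B$ is torsion-free, then $A\le_p B$ exactly when $B/A$ is torsion-free.

Let $\K$ be $\K^{ab}$ or $\K^{tf}$. The relation $\lea$ is ``subgroup'' in the first case and ``pure subgroup'' in the second. A \emph{$\K$-embedding} is an injective homomorphism $f:A\to B$ with $f[A]\lea B$. We write $\K_\lambda$ for the groups of cardinality $\lambda$ in $\K$.

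\begin{fact}[{\cite[\S 4.2, \S 4.3]{fuchs}}]\label{div}
Let $D$ be a divisible group.
\begin{enumerate}
\item $D$ is a direct summand of every group containing it.
\item $D\cong(\oplus_\kappa\Q)\oplus\bigoplus_p(\oplus_{\kappa_p}\Z(p^\infty))$, where $\kappa=\dim_\Q(\Q\otimes D)$ and $\kappa_p=\dim_{\mathbb F_p}\{d\in D:pd=0\}$.
\end{enumerate}
\end{fact}

\subsection{Limit models}

\begin{defin}\label{limit}\
\begin{enumerate}
\item Let $A\lea B$ be in $\K_\lambda$. We call $B$ \emph{universal over} $A$ if every $H\in\K_\lambda$ with $A\lea H$ has a $\K$-embedding into $B$ that fixes $A$ pointwise.
\item Let $\alpha<\lambda^+$ be a limit ordinal. A \emph{$(\lambda,\alpha)$-limit model} is the union $G$ of a continuous $\lea$-increasing chain $\{G_i:i<\alpha\}\subseteq\K_\lambda$ in which $G_{i+1}$ is universal over $G_i$ for all $i<\alpha$. The chain is called a \emph{witness} for $G$.
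\item $\K$ has \emph{uniqueness of limit models in $\lambda$} if, up to isomorphism, it has exactly one limit model of cardinality $\lambda$.
\end{enumerate}
\end{defin}

In (2) we have $G\in\K_\lambda$ and $G_i\lea G$ for all $i<\alpha$.

\begin{prop}\label{sum}
Let $\{G_i:i<\alpha\}$ be a witness for a $(\lambda,\alpha)$-limit model $G$, let $i<\alpha$, and let $A\in\K$ have cardinality at most $\lambda$. Then $G_{i+1}$ contains a copy $A'$ of $A$ with $G_i\cap A'=0$ and $G_i\oplus A'\lea G_{i+1}$. In particular, $A'\lea G$.
\end{prop}
\begin{proof}
Apply the universality of $G_{i+1}$ to the extension $G_i\lea G_i\oplus A$.
\end{proof}

\section{Abelian groups}

In this section $\K=\K^{ab}$.

\begin{theorem}\label{abelian}
Every $(\lambda,\alpha)$-limit model $G$ of $\K^{ab}$ is isomorphic to
\[E=(\oplus_\lambda\Q)\oplus\bigoplus_{p\text{ prime}}(\oplus_\lambda\Z(p^\infty)).\]
\end{theorem}
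\begin{proof}
Let $\{G_i:i<\alpha\}$ be a witness, $g\in G_i$ and $n\geq1$. The group $H=(G_i\oplus\Z)/\langle(g,-n)\rangle$ has cardinality $\lambda$ and contains $G_i$ in the natural way, and $g\in nH$. Embedding $H$ in $G_{i+1}$ over $G_i$ gives $g\in nG$. So $G$ is divisible.

The dimensions in Fact \ref{div}.(2) are at most $|G|=\lambda$. They are at least $\lambda$, since $E$ embeds in $G$ by Proposition \ref{sum}. Hence $G\cong E$.
\end{proof}

\section{Torsion-free abelian groups}

In this section $\K=\K^{tf}$. We prove two lemmas about arbitrary torsion-free groups and then apply them to limit models.

\subsection{Basic properties}
Let $\Z_{(p)}$ be the group of rationals with denominator prime to $p$. For a direct sum $B$ of copies of $\Z_{(p)}$, the group $\overline B$ is its completion $\varprojlim_k B/p^kB$.

\begin{defin}
A sequence $(a_n)_{n\geq1}$ in a group $G$ is \emph{Cauchy} if $a_{n+1}-a_n\in n!\,G$ for all $n$. A \emph{limit} of the sequence is an $x\in G$ with $x-a_n\in n!\,G$ for all $n$. We call $G$ \emph{complete} if every Cauchy sequence has a limit, which need not be unique.
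\end{defin}

Let $\widehat G=\varprojlim_n G/n!\,G$ and $D(G)=\bigcap_{n\geq1}nG$. The natural map $G\to\widehat G$ has kernel $D(G)$. The elements of $\widehat G$ are the sequences $(a_n+n!\,G)_n$ with $(a_n)_n$ Cauchy, so this map is onto exactly when $G$ is complete.

A group is \emph{algebraically compact} if a countable system of linear equations over it has a solution whenever each finite subsystem has one. \emph{Such a group is complete.} Indeed, for a Cauchy sequence $(a_n)_n$, the first $m$ of the equations
\[x-n!\,y_n=a_n\qquad(n\geq1)\]
can be solved with $x=a_m$, and a solution to all of them gives a limit.

\begin{lemma}\label{completion}
Let $G$ be torsion-free and complete, and let $\beta_p=\dim_{\mathbb F_p}G/pG$. Then $D(G)$ is a $\Q$-vector space and
\[G\cong D(G)\oplus\prod_p\overline{(\oplus_{\beta_p}\Z_{(p)})}.\]
\end{lemma}
\begin{proof}
Let $g\in D(G)$ and $m\geq 1$, and write $g=mh$. For every $n$ we have $mh\in mnG$, so $h\in nG$ because $G$ is torsion-free. Thus $D(G)$ is divisible, and hence a $\Q$-vector space. By Fact \ref{div}.(1), completeness and the Chinese remainder theorem,
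\[G\cong D(G)\oplus\widehat G\cong D(G)\oplus\prod_p\varprojlim_k G/p^kG.\]

Fix $p$ and let $F=\oplus_{\beta_p}\Z$. By lifting a basis of $G/pG$, choose a homomorphism $\varphi:F\to G$ that induces an isomorphism $F/pF\cong G/pG$. We show by induction that it induces an isomorphism $F/p^kF\cong G/p^kG$ for every $k\geq 1$. For surjectivity,
\[G=\varphi[F]+pG=\varphi[F]+p(\varphi[F]+p^kG)=\varphi[F]+p^{k+1}G.\]
For injectivity, let $\varphi(u)\in p^{k+1}G$. Then $u=pv$ by the case $k=1$, and $\varphi(v)\in p^kG$ because $G$ is torsion-free. So $v\in p^kF$ and $u\in p^{k+1}F$.

These isomorphisms commute with the projections, as all are induced by $\varphi$. Since $\Z/p^k\Z=\Z_{(p)}/p^k\Z_{(p)}$, we get
$\varprojlim_k G/p^kG\cong\varprojlim_k F/p^kF\cong\overline{(\oplus_{\beta_p}\Z_{(p)})}$.
\end{proof}

\begin{lemma}\label{adjoin}
Every Cauchy sequence $(a_n)_n$ in a group $A\in\K^{tf}_\lambda$ has a limit in some $H\in\K^{tf}_\lambda$ with $A\le_p H$.
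\end{lemma}
\begin{proof}
Work in the vector space $(\Q\otimes A)\oplus\Q x$, where $x$ is a new basis vector, and put $y_n=(x-a_n)/n!$. Since
\[y_n-(n+1)y_{n+1}=(a_{n+1}-a_n)/n!\in A,\]
the groups $A\oplus\Z y_n$ form an increasing chain. Its union $H$ is torsion-free of cardinality $\lambda$. As $A$ is a summand of each member of the chain, $A\le_p H$. Finally, $x=a_1+y_1\in H$ and $x-a_n=n!\,y_n\in n!\,H$ for all $n$.
\end{proof}

\subsection{Limit models}
In the next two lemmas, $G$ is a $(\lambda,\alpha)$-limit model with witness $\{G_i:i<\alpha\}$. Together they say that $G$ is complete if and only if $\cf(\alpha)$ is uncountable.

\begin{lemma}\label{long}
If $\cf(\alpha)>\omega$, then $G$ is complete.
\end{lemma}
\begin{proof}
A Cauchy sequence $(a_n)_n$ of $G$ is contained in some $G_i$, and it is Cauchy there because $G_i\le_p G$. By Lemma \ref{adjoin} it has a limit $x$ in some $H\in\K^{tf}_\lambda$ with $G_i\le_p H$. Let $f:H\to G_{i+1}$ be an embedding fixing $G_i$ pointwise. Then $f(x)-a_n=f(x-a_n)\in n!\,G$ for all $n$.
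\end{proof}

\begin{lemma}\label{short}
If $\cf(\alpha)=\omega$, then $G$ is not complete.
\end{lemma}
\begin{proof}
Let $i_1<i_2<\cdots$ be cofinal in $\alpha$. Proposition \ref{sum} with $A=\Z$ gives nonzero elements $e_n\in G_{i_n+1}$ such that
\[G_{i_n}\oplus\Z e_n\le_p G.\]
The sums $a_n=\sum_{1\le k<n}k!\,e_k$ form a Cauchy sequence, and $a_n\in G_{i_n}$. Suppose that $x$ is a limit, and choose $n\geq 1$ with $x\in G_{i_n}$. The element
\[x-a_{n+1}=(x-a_n)-n!\,e_n\in G_{i_n}\oplus\Z e_n\]
is divisible by $(n+1)!$ in $G$, and so by purity in $G_{i_n}\oplus\Z e_n$. Its second coordinate shows that $(n+1)!$ divides $n!$, which is false.
\end{proof}

These lemmas are all that parts (1) and (2) of the theorem require. For the statement on uniqueness we also need to know that both cofinalities occur. This follows from known results on stability (see \cite[4.8]{maz}), but there is a direct argument. Its first step is the counting argument of \cite[3.7]{kojsh}, and its second is the usual amalgamation by a pushout.

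\begin{prop}\label{exist}
If $\K^{tf}$ has a limit model of cardinality $\lambda$, then it has both a $(\lambda,\omega)$-limit model and a $(\lambda,\omega_1)$-limit model.
\end{prop}
\begin{proof}
Let $G$ be such a limit model, with witness $\{G_i:i<\alpha\}$. For a set $S$ of primes, the group $\langle 1,1/p:p\in S\rangle\le\Q$ embeds purely in $G$ by Proposition \ref{sum}. The image of $1$ is divisible in $G$ by the primes in $S$ and by no others. Hence $\lambda\geq2^{\aleph_0}$, and so $\omega_1<\lambda^+$.

It now suffices to show that every $A\in\K^{tf}_\lambda$ has a universal extension, since we can then iterate, taking unions at limit stages. By Proposition \ref{sum} we may assume that $A\le_p G_1$. We claim that $G_2$ is universal over $A$. Given $A\le_p B\in\K^{tf}_\lambda$, let
\[P=(G_1\oplus B)/\{(a,-a):a\in A\}.\]
The natural maps embed $G_1$ and $B$ in $P$ and agree on $A$. The quotients $P/G_1\cong B/A$ and $P/B\cong G_1/A$ are torsion-free. So $P\in\K^{tf}_\lambda$, and $G_1$ and $B$ are pure in $P$. A pure embedding $P\to G_2$ fixing $G_1$ restricts to a pure embedding $B\to G_2$ fixing $A$.
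\end{proof}

We can now prove the main result.

\begin{theorem}\label{tf}
Let $G$ be a $(\lambda,\alpha)$-limit model of $\K^{tf}$.
\begin{enumerate}
\item If $\cf(\alpha)>\omega$, then $G\cong(\oplus_\lambda\Q)\oplus\prod_{p\text{ prime}}\overline{(\oplus_\lambda\Z_{(p)})}$.
\item If $\cf(\alpha)=\omega$, then $G$ is not algebraically compact.
\end{enumerate}
Moreover, uniqueness of limit models fails for $\K^{tf}$ in every infinite cardinal.
\end{theorem}
\begin{proof}
(1) By Lemmas \ref{long} and \ref{completion}, it is enough to show that $\dim_\Q D(G)$ and each $\dim_{\mathbb F_p}G/pG$ equal $\lambda$. They are at most $|G|=\lambda$. By Proposition \ref{sum}, $G$ contains a copy of $\oplus_\lambda\Q$, which must lie in $D(G)$. It also contains a pure copy $F$ of $\oplus_\lambda\Z$, and by purity $F/pF$ embeds in $G/pG$. So the dimensions are at least $\lambda$.

(2) By Lemma \ref{short}, $G$ is not complete, whereas algebraically compact groups are.

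Finally, if there is a limit model of a given cardinality, then Proposition \ref{exist} provides one of length $\omega$ and one of length $\omega_1$. By Lemmas \ref{long} and \ref{short} only the second is complete, so they are not isomorphic.
\end{proof}

\end{document}
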